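\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\ba{\mathbf{a}}
\def\bc{\mathbf{c}}
\def\be{\mathbf{e}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bx{\mathbf{x}}
\def\bz{\mathbf{z}}
\def\D{\partial}
\def\poly{\mathrm{poly}}
\def\veps{\varepsilon}

\begin{document}

\title{Testing Shift Equivalence, One Hyperplane at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvir, Oliveira and Shpilka proved that finding a vector $\ba$ with $g(\bx+\ba)\equiv f(\bx)$, for given polynomials $f$ and $g$, reduces deterministically to Polynomial Identity Testing (PIT). We give a short proof of their theorem, for the same fields and circuit classes, in both the black-box and the white-box model.

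The algorithm keeps an affine space that contains every valid shift. A single point at which a suitable first-order derivative is nonzero yields a hyperplane that cuts this space and loses no valid shift. After at most $n$ cuts, one identity test decides the instance. The proof uses no higher-order derivatives, no structure theory for the set of shifts, and no procedure for finding linear dependencies among polynomials.
\end{abstract}

\section{Introduction}

The input to \emph{Shift Equivalence Testing} (SET) is a pair of polynomials $f,g\in\F[\bx]$ of degree at most $d$ in the variables $\bx=(x_1,\ldots,x_n)$. We call $\bc\in\F^n$ a \emph{valid shift} if $g(\bx+\bc)\equiv f(\bx)$, where $\equiv$ means equality of formal polynomials. The task is to find a valid shift or to report that there is none. The case $f\equiv 0$ is Polynomial Identity Testing (PIT).

Grigoriev \cite{Gri97} solved SET in time $n^{O(d)}$. Dvir, Oliveira and Shpilka \cite{DOS14} showed that, in characteristic zero or larger than $d$, SET is no harder than PIT. In particular it has a randomized polynomial-time algorithm, even though the condition on $\bc$ is a system of nonlinear equations that may be exponentially large. Their reduction also respects restricted circuit classes, so known deterministic identity tests give deterministic algorithms for SET.

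This paper gives a simpler proof of that theorem. The algebra in it is one first-order identity (Lemma~\ref{lem:top}), and the algorithm is one loop that lowers a dimension.

\subsection{PIT and Circuit Classes}\label{sec:model}

We refer to \cite{SY10} for background on arithmetic circuits. A \emph{white-box} algorithm receives circuits for its input polynomials, while a \emph{black-box} algorithm may only evaluate them. A PIT algorithm for a class $\cM$ decides whether a polynomial from $\cM$ is zero. If it is randomized, we allow it to err with probability $1/3$.

We write $H^k(h)$ for the homogeneous component of degree $k$ of a polynomial $h$, and abbreviate $H^k(f)$ to $f_k$. The derivative of $h$ in direction $\bu\in\F^n$ is
\[ \D_{\bu}h=\sum_{i=1}^n u_i\,\frac{\D h}{\D x_i}. \]
It is linear in $\bu$.

\begin{define}
A class $\cM$ is \emph{closed} under an operation if applying the operation to a polynomial of degree at most $d$ with a size-$s$ circuit in $\cM$ gives a polynomial with a circuit of size $\poly(n,d,s)$ in $\cM$.
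\end{define}

The computational model is that of \cite{DOS14}. Time is measured in field operations and queries. In the white-box model, closure means that the new circuit can be constructed efficiently, and the identity test still applies after constants are substituted for some of the variables. (For the latter convention, see the paragraph after Definition~1.4 of \cite{DOS14}, and Lemma~2.2 there.) The running time of a PIT algorithm refers to circuits of size polynomial in $n$, $d$ and the size of the inputs, and in the white-box model it includes reading the circuit.

Only the randomized results need the following standard fact.

\begin{lem}[\cite{Sch80,Zip79,DL78}]\label{lem:sz}
A nonzero polynomial of degree at most $d$ vanishes on at most a $d/|T|$ fraction of $T^n$, for every nonempty finite subset $T$ of the field.
\end{lem}

\subsection{Formal statement of the results}

\begin{thm}[Main theorem; {\cite[Theorem~1.5]{DOS14}}]\label{thm:main}
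Let $\F$ have characteristic zero or larger than $d$, and let $\cM_1,\cM_2$ be circuit classes. Suppose that
\begin{enumerate}
\item $\cM_1$ is closed under homogeneous components and first-order directional derivatives;
\item $\cM_2$ is closed under shifts;
\item $\cP$ is a black-box (respectively, white-box) PIT algorithm for $\cM_1$, for $\cM_2$, and for differences of a polynomial in $\cM_1$ and a polynomial in $\cM_2$.
\end{enumerate}
Then there is an algorithm that, given $d$ and black-box (respectively, white-box) access to $f\in\cM_1$ and $g\in\cM_2$ of degree at most $d$, outputs $\ba\in\F^n$ with $g(\bx+\ba)\equiv f(\bx)$ if one exists, and FAIL otherwise. Its running time is polynomial in $n$, $d$ and the running time of $\cP$, and it is deterministic if $\cP$ is.
\end{thm}

If $\cP$ is randomized, the error probability can be made at most $\veps$ at the cost of a factor $O(\log(nd/\veps))$ in time. This gives the following consequence.

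\begin{cor}[{\cite[Theorem~1.6]{DOS14}}]\label{cor:rand}
In characteristic zero or larger than $d$, SET for black-box polynomials of degree at most $d$ can be solved with error probability at most $\veps$ in randomized time $\poly(n,d,\log(1/\veps))$.
\end{cor}

\subsection{Overview of the algorithm}

Suppose that all valid shifts are known to lie in an affine space $\ba+V$. Initially this space is $\F^n$. If $f$ is unchanged by translations along $V$, then all points of the space are valid or none is, and it suffices to test $\ba$.

Otherwise, let $f_k$ be the highest component of $f$ that does change along $V$. For a valid shift $\bc$ we have
\[ g(\bx+\ba)-f(\bx)\equiv f(\bx+\ba-\bc)-f(\bx). \]
The left side can be evaluated. On the right side the components above $f_k$ cancel, since $\ba-\bc\in V$. The part of degree $k-1$ is therefore $\D_{\ba-\bc}f_k$, which is an affine function of $\bc$. Evaluating it at a point where some derivative of $f_k$ along $V$ is nonzero gives one new linear equation for $\bc$. We add that equation and repeat.

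For example, let $f=x_1^2+x_2$ and $g=x_1^2-6x_1+x_2+5$. With $\ba=(0,0)$ we have $k=2$, and the degree-one parts give $-6x_1\equiv-2c_1x_1$, so $c_1=3$. With $\ba=(3,0)$ and $V$ the $x_2$-axis we have $k=1$, and the constant terms give $-4=-c_2$. The shift $(3,4)$ passes the final test.

\subsection{Related work}

The closest work is \cite{DOS14}, and our proof keeps several of its ideas. These are working from the highest degree downwards, using first-order derivatives to obtain linear conditions, and checking a single candidate at the end. Its authors also observe that their algorithm produces nested affine spaces. Lemma~\ref{lem:interp} below and the white-box half of Lemma~\ref{lem:find} are standard, and correspond to their Lemmas~2.1 and~2.2. The first step of our Lemma~\ref{lem:top} is one direction of their Lemma~4.5. We include the proofs.

The difference lies in what one round does. A round in \cite{DOS14} matches an entire homogeneous component, by solving linear equations between polynomials in which the nonlinear Taylor terms are frozen at the previous candidate. This takes three pieces of machinery:
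\begin{itemize}
\item a full Taylor expansion, together with a proof that equal first derivatives force equal higher derivatives (their Section~3);
\item a description of the valid shifts in terms of derivatives and of the stabilizer of $f$ (their Section~4);
\item procedures for finding linear dependencies among polynomials, one each for the white-box, hitting-set and randomized settings (their Lemmas~2.3--2.5).
\end{itemize}
A round of our algorithm produces one scalar equation, and its only invariant is that no valid shift has been lost. Recentering at the current candidate removes the nonlinear terms. The choice of the evaluation point makes the new equation independent of the earlier ones, so no search for dependencies is needed. The description of the valid shifts comes out as a by-product (Remark~\ref{rem:all}).

Later treatments build on the linearization of \cite{DOS14}. Chen, Du and Fang \cite{CDF22} extend it to ``admissible covers'' of the system of coefficient equations, which they write out explicitly. Bl\"aser, Dutta, Dutta and Jindal \cite{BDDJ26} adapt it to sparse polynomials with exponents in binary. They obtain polynomial bit complexity over $\mathbb{Q}$ and settle the question on sparse polynomials raised in \cite{DOS14}.

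Randomized translation tests also appear in work on affine equivalence \cite{Kay12,KNST18}; see the discussion in \cite{Dew26}. Appendix~A of \cite{DOS14} develops the approach of \cite{Kay12} into a recursive algorithm for SET, using Carlini's elimination of redundant variables \cite{Car06}. As explained in \cite{DOS14}, that route needs identity tests after linear changes of variables and repeated subtractions, so it does not give Theorem~\ref{thm:main}.

Finally, narrowing a coset by one homomorphism at a time is a familiar device in computational group theory (see, e.g., \cite{Luk92}). An analogy between SET and Sims' algorithm for permutation groups is already drawn in \cite{DOS14}.

\subsection{Organization}

Section~\ref{sec:prelim} contains two routine subroutines, Section~\ref{sec:hom} the identity, and Section~\ref{sec:main} the algorithm and its analysis. Appendix~\ref{sec:small}, which is not needed for the main theorem, extends Corollary~\ref{cor:rand} to finite fields of every characteristic.

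\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:main} we assume the hypotheses of Theorem~\ref{thm:main} and, without loss of generality, that $d\ge1$. Note that $0,1,\ldots,d$ are distinct elements of $\F$.

\subsection{Interpolation}

\begin{lem}\label{lem:interp}
Given $1\le k\le d$ and vectors $\ba,\bu,\bw$, the values of $\D_{\bu}f_k$ and of $H^{k-1}\big(g(\bx+\ba)-f(\bx)\big)$ at $\bw$ can be computed with $\poly(n,d)$ field operations and evaluations of $f$ and $g$.
\end{lem}

\begin{proof}
The first value is the coefficient of $s^{k-1}t$ in $f(s\bw+t\bu)$. The second is the coefficient of $s^{k-1}$ in $g(s\bw+\ba)-f(s\bw)$. Interpolate both from $s,t\in\{0,\ldots,d\}$.
\end{proof}

\subsection{Finding a nonzero point}

\begin{lem}\label{lem:find}
Given $\bv\in\F^n$ and $1\le k\le d$, let $h=\D_{\bv}f_k$. In time polynomial in $n$, $d$ and the running time of $\cP$, one can find a point $\bw$ with $h(\bw)\ne0$ or conclude that $h\equiv0$. The procedure is deterministic if $\cP$ is. Otherwise its error probability can be made at most $\delta$ at the cost of a factor $O(\log(nd/\delta))$ in time.
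\end{lem}

\begin{proof}
By two applications of closure, $h\in\cM_1$.

In the black-box model, run $\cP$ on $h$, answering its queries by Lemma~\ref{lem:interp}, and output any query whose answer is nonzero. If there is none, declare $h\equiv0$. In that case the run is identical to a run on the zero polynomial, so the declaration can be wrong only if $\cP$ errs on $h$ or on $0$.

In the white-box model, first test whether $h\equiv0$. If not, fix the variables one at a time, using $\cP$ to pick for each a value in $\{0,\ldots,d\}$ that keeps the polynomial nonzero. Such a value exists because the degree is at most $d$.

If $\cP$ is randomized, reduce its error by majority vote and take a union bound over the $O(nd)$ calls. We always verify $h(\bw)\ne0$ before returning $\bw$, and declare $h\equiv 0$ if the search fails.
\end{proof}

\section{Homogeneous Components of a Shifted Polynomial}\label{sec:hom}

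\begin{lem}\label{lem:top}
Let $\bu\in\F^n$ and $0\le k\le d$, and suppose that $\D_{\bu}f_j\equiv0$ for all $j>k$. If $k=0$, then $f(\bx+\bu)\equiv f(\bx)$. If $k\ge1$, then
\[ H^{k-1}\big(f(\bx+\bu)-f(\bx)\big)\equiv\D_{\bu}f_k. \]
\end{lem}

\begin{proof}
Let $j>k$. The polynomial $f_j(\bx+t\bu)$ has degree at most $d$ in $t$, and its derivative in $t$ is $(\D_{\bu}f_j)(\bx+t\bu)\equiv0$. Since $1,\ldots,d$ are nonzero in $\F$, it does not depend on $t$. Hence $f_j(\bx+\bu)\equiv f_j(\bx)$, and
\[ f(\bx+\bu)-f(\bx)\equiv\sum_{j=1}^{k}\big(f_j(\bx+\bu)-f_j(\bx)\big). \]
For $k=0$ the sum is empty. Otherwise, expanding each monomial shows that the $j$th summand is $\D_{\bu}f_j$, which is homogeneous of degree $j-1$, plus terms of lower degree. Only $j=k$ contributes in degree $k-1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The algorithm stores an affine space $A\subseteq\F^n$ as a list of linear equations.

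\medskip
\begin{algorithm}[H]
\caption{Finding a shift}\label{alg:main}
\DontPrintSemicolon
\KwIn{access to $f\in\cM_1$ and $g\in\cM_2$, and the degree bound $d$.}
\KwOut{a valid shift, or FAIL.}
Set $A\gets\F^n$.\;
Write $A=\ba+V$, and compute a basis $B$ of the subspace $V$.\label{ln:basis}\;
Apply Lemma~\ref{lem:find} to $\D_{\bv}f_k$ for all $\bv\in B$ and $1\le k\le d$. If all of them are zero, go to line~\ref{ln:test}.\;
Among the nonzero ones, choose $\D_{\bv}f_k$ with $k$ largest. Let $\bw$ be the point found for it, so that $(\D_{\bv}f_k)(\bw)\ne0$.\;
Let $r$ be the value of $H^{k-1}\big(g(\bx+\ba)-f(\bx)\big)$ at $\bw$. Set $A\gets\{\bz\in A:(\D_{\ba-\bz}f_k)(\bw)=r\}$ and go to line~\ref{ln:basis}.\label{ln:cut}\;
Run $\cP$ on $f(\bx)-g(\bx+\ba)$. Return $\ba$ if it is zero, and FAIL otherwise.\label{ln:test}\;
\end{algorithm}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
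Call an execution of line~\ref{ln:cut} a \emph{cut}.\footnote{Over a small field, $\cP$ may query points in an extension of $\F$, and then the equation of a cut has coefficients in that extension. Expand it in a basis over $\F$ and keep one coordinate in which $(\D_{\bv}f_k)(\bw)$ is nonzero. The proof is unchanged, and the output stays in $\F^n$.}

\paragraph{Each cut lowers $\dim A$ by exactly one.}
The function $\bz\mapsto(\D_{\ba-\bz}f_k)(\bw)$ is affine. It is not constant on $A$, since it is zero at $\ba$ and nonzero at $\ba-\bv$. So the new $A$ is a nonempty hyperplane in the old one. In particular, there are at most $n$ cuts.

\paragraph{No cut removes a valid shift.}
Let $\bc\in A$ be a valid shift and put $\bu=\ba-\bc\in V$. Then
\begin{equation}\label{eq:center}
g(\bx+\ba)\equiv g\big((\bx+\bu)+\bc\big)\equiv f(\bx+\bu).
\end{equation}
Since $k$ is maximal and $B$ spans $V$, we have $\D_{\bu}f_j\equiv0$ for all $j>k$. Lemma~\ref{lem:top} now gives $r=(\D_{\bu}f_k)(\bw)$, so $\bc$ survives the cut.

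\paragraph{The output is correct.}
A returned vector has been tested. Conversely, suppose that a valid shift $\bc$ exists. It still lies in $A$ when line~\ref{ln:test} is reached, and at that point $\D_{\bu}f_j\equiv0$ for $\bu=\ba-\bc\in V$ and all $j>0$. By \eqref{eq:center} and Lemma~\ref{lem:top}, $g(\bx+\ba)\equiv f(\bx+\bu)\equiv f(\bx)$, so $\ba$ is returned.

\paragraph{Runtime analysis.}
The equation of a cut is $\sum_i(a_i-z_i)(\D_{\be_i}f_k)(\bw)=r$, where $\be_1,\ldots,\be_n$ is the standard basis. Lemma~\ref{lem:interp} computes its coefficients, and line~\ref{ln:basis} is Gaussian elimination. There are at most $n^2d$ uses of Lemma~\ref{lem:find} and one further call to $\cP$. That call is legitimate because $f\in\cM_1$ and $g(\bx+\ba)\in\cM_2$. Randomness is used only inside $\cP$. If $\cP$ is randomized, give each of these $n^2d+1$ steps error probability at most $\veps/(n^2d+1)$. The bound on the number of cuts holds even if errors occur, because every $\bw$ is verified.
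\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rand}]
Let $\cP$ evaluate its input at $2(d+1)$ independent random points of $\{0,\ldots,d\}^n$. By Lemma~\ref{lem:sz}, it misses a nonzero polynomial of degree at most $d$ with probability at most $(1-\frac1{d+1})^{2(d+1)}<1/3$, whatever its circuit size. Apply Theorem~\ref{thm:main} with both classes consisting of all polynomials of degree at most $d$.
\end{proof}

\begin{remark}\label{rem:all}
When the algorithm returns $\ba$, the final space $A$ is exactly the set of valid shifts. It contains all of them, and for $\bu\in V$ Lemma~\ref{lem:top} gives $g(\bx+\ba+\bu)\equiv f(\bx+\bu)\equiv f(\bx)$. This recovers Grigoriev's observation \cite{Gri97} that the valid shifts, if there are any, form an affine space.
\end{remark}

\section{Conclusion and Open Questions}

The reduction from SET to PIT needs only a nonzero point of a first-order derivative in each of at most $n$ rounds, followed by one identity test. The assumption on the characteristic can be dropped for randomized algorithms over finite fields, as the appendix shows. That variant, however, tests homogeneous components of $f(\bx+\bv)-f(\bx)$, which need not lie in $\cM_1$. It would be interesting to know whether identity tests for the classes in Theorem~\ref{thm:main} suffice in small characteristic.

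\appendix

\section{A Randomized Algorithm in Small Characteristic}\label{sec:small}

Replacing derivatives by differences makes the same loop work over every finite field.

\begin{thm}
Let $\F=\F_{p^m}$, let $d\ge1$, and let $\K\supseteq\F$ be an explicitly given finite field with $|\K|\ge2d$. Given black-box access over $\K$ to $f,g\in\F[\bx]$ of degree at most $d$, SET over $\F$ can be solved with error probability at most $\veps$ in randomized time $\poly(n,d,\log|\K|,\log(1/\veps))$.
\end{thm}

\begin{proof}
Put $\Delta_{\bu}=f(\bx+\bu)-f(\bx)$, and note that
\begin{equation}\label{eq:cocycle}
\Delta_{\bu+\bv}(\bx)\equiv\Delta_{\bu}(\bx+\bv)+\Delta_{\bv}(\bx).
\end{equation}
We maintain a set $A=\ba+V$ that contains all valid shifts, where $V$ is now an $\F_p$-subspace of $\F^n$. Initially $A=\F^n$, of dimension $nm$. Let $B$ be an $\F_p$-basis of $V$, so that $B$ generates $V$ under addition. Test $H^k(\Delta_{\bv})$ at random points of $\K^n$, for all $\bv\in B$ and $0\le k\le d$. Homogeneous components are evaluated by interpolation over $\K$, as in Lemma~\ref{lem:interp}.

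If all these polynomials are zero, then \eqref{eq:cocycle} gives $\Delta_{\bu}\equiv0$ for all $\bu\in V$. By \eqref{eq:center}, $\ba$ is then valid if any shift is, and we finish by testing it.

Otherwise, choose $\bv\in B$ and $\bw\in\K^n$ with $H^k(\Delta_{\bv})(\bw)\ne0$ and $k$ largest. Let $\lambda:\K\to\F_p$ be an $\F_p$-linear map that does not vanish on this value. Shifting a polynomial of degree at most $k$ changes neither its degree nor its component of degree $k$. Hence \eqref{eq:cocycle} shows that $\deg\Delta_{\bu}\le k$ for all $\bu\in V$, and that
\[ \ell(\bu)=\lambda\big(H^k(\Delta_{\bu})(\bw)\big) \]
is additive on $V$. Thus $\ell$ is $\F_p$-linear, it is determined by its values on $B$, and $\ell(\bv)\neq0$. By \eqref{eq:center}, every valid shift $\bc$ satisfies
\[ \ell(\ba-\bc)=\lambda\big(H^k(g(\bx+\ba)-f(\bx))(\bw)\big). \]
Cut $A$ by this equation and repeat. Each cut lowers the dimension by one, so there are at most $nm$ cuts and $\poly(n,m,d)$ identity tests. By Lemma~\ref{lem:sz} and a union bound, $O(\log(nmd/\veps))$ random points per test suffice.
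\end{proof}

\end{document}
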